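# Goppa nets: optimal quasi-Monte Carlo rates for parametric PDEs and Bayesian inversion

Claude

*Autonomous unpublished manuscript*

**Abstract.** For parametric PDEs with $\ell^p$-summable inputs, higher-order quasi-Monte Carlo (QMC) rules are known to converge at the dimension-independent rate $N^{-1/p}$. We construct digital nets that converge at rate $N^{-(2/p-1)+\eta}$ for every $\eta>0$, and we prove that no deterministic algorithm has a larger exponent. For locally supported expansions the same nets attain the exponent $2/p$, and $2/p+1/2$ after randomization. Both are optimal and exceed the known sparse-grid exponent. The nets come from binary Goppa codes and do not depend on weights, smoothness or dimension. We extend the local results to Gaussian parameters, and we determine the optimal error-versus-work exponent of multilevel Bayesian estimation under the uniform prior.

## 1. Results

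### 1.1 Setting

Fix $r,c>0$ and put $b_j=cj^{-r}$. A nonincreasing sequence in $\ell^p$ is bounded by such a sequence with $r=1/p$.

Integrands depend on $s$ variables and take values in a complex Banach space, which is a Hilbert space in all randomized statements. **Constants $C$ never depend on $s$, $N$ or the integrand.** For $q\in\{1,\infty\}$ let
$$\Omega_q(b)=\{y+w:\ y\in[-1,1]^s,\ w\in\mathbb C^s,\ \|(b_jw_j)_j\|_{\ell^q}<1\}.$$

We use three classes.

* **The global class $H^r_1$, for $r>1$,** consists of the bounded holomorphic functions on $\Omega_1(b)$, with the supremum norm. After rescaling $b$, it contains the $(b,p,\varepsilon)$-holomorphic integrands of Dick, Gantner, Le Gia and Schwab [1].
* **The local class $H^r_\infty$, for $r>0$,** is defined in the same way on $\Omega_\infty(b)$.
* **The Gaussian class $H^r_G$, for $r>0$,** consists of the holomorphic functions on $\{z:b_j|\operatorname{Im}z_j|<1\ \forall j\}$ with finite norm $\sup_z\|f(z)\|\exp(-\max_jb_j|z_j|)$.

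We write $I(f)$ for the mean of $f$. The measure is uniform on $[-1,1]^s$ for the first two classes and standard Gaussian for the third.

The last two classes describe locally supported expansions [10]. Suppose $\sum_jj^r|\psi_j(x)|$ is bounded, and consider the solution map of $-\nabla\cdot(a\nabla u)=F$.

* If $a=\bar a+\sum y_j\psi_j$ is uniformly elliptic, the Lax–Milgram lemma puts this map in $H^r_\infty$ for large $c$.
* If $a=\exp(\sum y_j\psi_j)$, the map lies in $H^r_G$ for large $c$, because $\operatorname{Re}a(z)\ge\cos(1)\exp(-\max_jb_j|z_j|)$.

A method using $N$ function values **attains the exponent $\tau$** if, for every $\eta>0$, its error is at most $C_\eta N^{-\tau+\eta}\|f\|$. For randomized methods, error means root mean square error, and $N$ bounds the expected number of values. An exponent is **optimal** if it is attained and no algorithm, even an adaptive and nonlinear one, attains a larger one.

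### 1.2 Previous results

These are the best exponents I know of. In the last two rows they concern the diffusion problems above.

| Class | QMC rules | Any deterministic method | Any randomized method |
|---|---|---|---|
| global | $r$ [1–3] | $2r-1$ [5] | $2r-1$ |
| local | $r$ [6] | $2r-\frac12$ [8] | $\max(2r-\frac12,\,r+\frac12)$ |
| Gaussian | at most $1$ [7] | $2r-\frac12$ [8] | $\max(2r-\frac12,\,r+\frac12)$ |

The higher-order QMC results use interlaced polynomial lattice rules, which remain the standard tool [4]. The results in [5, 8] use sparse grids with signed weights, in [5] under a closely related holomorphy assumption. The exponent $r+\frac12$ comes from using a least-squares approximation [9] as a control variate. Lower bounds are known for approximation in the global class [15]. I know of no matching lower bounds for integration.

### 1.3 New results

For every irreducible $g\in\mathbb F_2[x]$ of degree $m\ge2$, Section 2 defines a digital net of $N=2^m$ points in $[-1,1]^{\mathbb N}$ that depends only on $g$. Let $Q_g$ be its equal-weight rule.

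Section 2 also defines *good* polynomials, without reference to $r$, $c$ or $s$. At least a fraction $1-1/m$ of the irreducible polynomials of degree $m$ are good.

**Theorem 1 (QMC rates).**

(a) For good $g$, the rules $Q_g$ attain the exponent $2r-1$ on $H_1^r$. More generally, let $1\le\sigma<r$. They attain $2r-\sigma$ uniformly over all smooth $f$ satisfying
$$\|\partial^\nu f(y)\|\le(|\nu|!)^\sigma b^\nu\qquad(y\in[-1,1]^s,\ \nu\in\mathbb N_0^s).\tag{1}$$

(b) For every choice of $g$ and every digital shift, they attain $2r$ on $H^r_\infty$.

(c) With uniformly random $g$ and an independent uniform digital shift, they are unbiased and attain $2r+\frac12$ on $H^r_\infty$.

By bounded convergence, Theorem 1 also holds for $s=\infty$ whenever $f(y_1,\dots,y_s,0,\dots)\to f(y)$ pointwise and these truncations have bounded norms. For the test problem of [1], where $r=2$, it raises the QMC exponent from $2$ to $3$.

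**Theorem 2 (optimal exponents).** The optimal exponents are as follows.

| Class | Deterministic | Randomized |
|---|---|---|
| $H_1^r$ | $2r-1$ | $2r-\frac12$ |
| $H_\infty^r$ | $2r$ | $2r+\frac12$ |
| $H_G^r$ | $2r$ | $2r+\frac12$, if $r\ge\frac14$ |

For $r<\frac14$ the last entry lies between $4r$ and $2r+\frac12$.

Now consider the Bayesian problem of [1]. The prior is uniform, $\mathcal G$ is a finite-dimensional observation map, $\delta$ is the data, $\Gamma$ is the positive definite noise covariance, and $\phi$ is the quantity of interest. We want
$$\mathbb E[\phi\mid\delta]=\frac{I(\phi\Theta)}{I(\Theta)},\qquad \Theta=\exp\big(-\tfrac12(\delta-\mathcal G)^\top\Gamma^{-1}(\delta-\mathcal G)\big).$$

The pair $(\mathcal G,\phi)$ is the limit of discretizations $V_\ell=(\mathcal G_\ell,\phi_\ell)$, with $\mathcal G_\ell$ real on the cube. One evaluation of $V_\ell$ costs $2^\ell$. Any dimension truncation is part of $V_\ell$.

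As in [1], we assume two scales of regularity. For some $q\in\{1,\infty\}$, $r_0\ge r_1>1/q$ and $\alpha,M>0$,
$$\|V_\ell\|_{H_q^{r_0}}\le M,\qquad\|V_\ell-V_{\ell-1}\|_{H_q^{r_1}}\le M2^{-\alpha\ell}\qquad(\ell\ge0,\ V_{-1}=0).\tag{2}$$

**Theorem 3 (multilevel Bayesian estimation).** Fix the deterministic or the randomized setting, and let $\tau_i$ be the exponent of $H_q^{r_i}$ in Theorem 2. Over all hierarchies satisfying (2), the optimal exponent of error versus work is
$$\rho=\min\Big\{\alpha,\ \frac{\alpha\tau_0}{\alpha+\tau_0-\tau_1}\Big\}.$$
It is attained by a multilevel ratio estimator with $2^{L-\ell+2}$ samples on level $\ell\le L$. Except in the randomized case with $q=1$, these are samples from Goppa nets.

With the known bounds for interlaced rules, this scheme has only $\tau_i=r_i$. Upper bounds of the same shape are known for multilevel sparse grids [11].

### 1.4 Ideas and scope

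The usual averaging arguments produce nets that integrate about $N$ leading Walsh functions exactly. Our nets integrate about $N^2$ of them exactly. The reason is that the derivative of a binary polynomial is always a square.

That observation is Goppa's, and its weighted form is due to Bezzateev and Shekhunova [12]. Victoir and Kuperberg [13] used codes for cubature of fixed degree. Kuperberg also used the convolution structure of the uniform measure. Lemma 6 is a Bernstein-type argument, and a related result on Kolmogorov widths appears in [14]. The positivity argument in Section 5 is modelled on Bohr's power series inequality.

The lower bounds concern the function classes, not an individual PDE. Constants are not optimized, and those in Theorem 3 are not uniform as $\Gamma\to0$. The Gaussian methods and the randomized method for $H_1^r$ use signed weights.

## 2. The nets

### 2.1 Digits and polynomials

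Enumerate the pairs $(j,a)\in\mathbb N^2$ by increasing $ja^2$, breaking ties by $j$. Let $i=i(j,a)$ be the position of $(j,a)$. Since $\sum a^{-2}<2$, we have $i\le2ja^2$.

For $\epsilon\in[-1,1]^{\mathbb N}$ put
$$y_j(\epsilon)=\sum_{a\ge1}2^{-a}\epsilon_{i(j,a)},\qquad F(\epsilon)=f(y(\epsilon)).\tag{3}$$
If the $\epsilon_i$ are independent uniform signs, then $\mathbb EF=I(f)$. For finite $u\subset\mathbb N$ write $\epsilon_u=\prod_{i\in u}\epsilon_i$, and likewise for other sequences. The Walsh coefficients are $\hat F(u)=\mathbb E[F\epsilon_u]$.

List the irreducible polynomials of $\mathbb F_2[x]$ other than $x$ as $p_1,p_2,\dots$, in order of nondecreasing degree. Set
$$d_i=\deg p_i,\qquad D(u)=\sum_{i\in u}d_i,\qquad\gamma_i=2^{-d_i}d_i^{-2}.$$

We use the standard fact that the number of irreducible polynomials of degree $d$ lies between $2^d/(2d)$ and $2^d/d$. Counting those of degree $d_i-1$ gives $2^{d_i}\le4id_i$. Hence $\gamma_i^{-1}\le C_\eta(ja^2)^{1+\eta}$ for every $\eta>0$. It follows that, for every $0<\lambda<r$,
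$$b_j\,2^{-a/2}\,\gamma_i^{-\lambda}\longrightarrow0\qquad\text{as }i=i(j,a)\to\infty.\tag{4}$$

### 2.2 Construction

Let $g$ be irreducible of degree $m\ge2$. Put $\tilde p_i=p_i$, except that $\tilde p_i=x$ if $p_i=g$. Define
$$v_i=\tilde p_i'/\tilde p_i\ \in\ \mathbb F_2[x]/(g)\cong\mathbb F_2^m,\qquad\epsilon_i(t)=(-1)^{\langle t,v_i\rangle}\quad(t\in\mathbb F_2^m),$$
and
$$Q_gf=\frac1N\sum_{t\in\mathbb F_2^m}f\big(y(\epsilon(t))\big).$$
A digital shift multiplies each $\epsilon_i(t)$ by a sign that does not depend on $t$.

Let $\mathcal D_g$ be the family of nonempty finite sets $u$ with $\sum_{i\in u}v_i=0$. For nonempty $u$, the average of $\epsilon_u(t)$ over $t$ is $1$ if $u\in\mathcal D_g$ and $0$ otherwise.

**Lemma 4.**

(i) Every $u\in\mathcal D_g$ has $D(u)>2m$.

(ii) For fixed $u$ and uniformly random irreducible $g$ of degree $m$, we have $\mathbb P(u\in\mathcal D_g)\le4D(u)/N$.

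*Proof.* (i) The polynomial $P=\prod_{i\in u}\tilde p_i$ is squarefree and nonconstant, so $P'\ne0$. In characteristic two, $P'$ contains only even powers of $x$, so $P'=S^2$ for some $S\neq0$. Since $\sum_{i\in u}v_i=P'/P$ vanishes modulo $g$, we have $g\mid S^2$, and hence $g\mid S$. Therefore
$$2m\le\deg P'<\deg P\le D(u).$$

(ii) Let $P_u=\prod_{i\in u}p_i$, which does not depend on $g$. If $u\in\mathcal D_g$, then $g$ divides the nonzero polynomial $P_uP_u'$. This has at most $2D(u)/m$ irreducible factors of degree $m$. There are at least $N/(2m)$ choices of $g$. ∎

### 2.3 Good polynomials

Put $w(u)=|u|!\,\gamma_u$.

**Lemma 5.** The absolute constant $K=\sum_uw(u)\prod_{i\in u}(3d_i)$ is finite.

*Proof.* The numbers $a_i=3d_i\gamma_i$ satisfy $\sum_ia_i\le3\sum_dd^{-2}<\infty$. Since $k!=\int_0^\infty t^ke^{-t}\,dt$,
$$K=\int_0^\infty e^{-t}\prod_i(1+ta_i)\,dt.$$
Choose $i_0$ with $\sum_{i>i_0}a_i\le\frac12$. The product is then at most a polynomial in $t$ times $e^{t/2}$. ∎

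Define $B(g)=\sum_{u\in\mathcal D_g}w(u)$. Since $D(u)\le\prod_{i\in u}(3d_i)$, Lemma 4(ii) gives $\mathbb EB(g)\le4K/N$. Call $g$ **good** if
$$B(g)\le4Km/N.$$
By Markov's inequality, at least a fraction $1-1/m$ of the polynomials are good.

## 3. The global class

### Proof of Theorem 1(a)

Suppose $\|f\|_{H_1^r}\le1$. Cauchy's estimate with radii $\nu_j/(|\nu|b_j)$ gives
$$\|\partial^\nu f(y)\|\le|\nu|^{|\nu|}b^\nu\le|\nu|!\,(eb)^\nu.$$
This is (1) with $\sigma=1$ and $c$ replaced by $ec$. So it suffices to treat (1).

Fix $\sigma<\lambda<r$ and put $\beta_i=b_j2^{-a}$ for $i=i(j,a)$. By (4), we have $\beta_i\le\gamma_i^\lambda$ for all but finitely many $i$. Hence $\beta_u\le C\gamma_u^\lambda$ for all $u$.

Averaging $F\epsilon_i$ over $\epsilon_i=\pm1$ gives the mean of $\partial F/\partial\epsilon_i$ over $[-1,1]$. Applying this for each $i\in u$ and using (1), we get
$$\|\hat F(u)\|\le(|u|!)^\sigma\beta_u\le Cw(u)^\sigma\gamma_u^{\lambda-\sigma}\le Cw(u)^\sigma2^{-(\lambda-\sigma)D(u)}.$$

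By Lemma 5 the Walsh series converges absolutely. Since $F$ is continuous, the series equals $F$ at every sign sequence. Lemma 4(i) and $\sigma\ge1$ now give
$$\|Q_gf-I(f)\|\le\sum_{u\in\mathcal D_g}\|\hat F(u)\|\le CN^{-2(\lambda-\sigma)}B(g)^\sigma\le Cm^\sigma N^{-(2\lambda-\sigma)}.$$
Take $\lambda$ close to $r$. ∎

**Finding $g$ deterministically.** For given $s$, dropping the digits $a>m^2$ changes $f$ by at most $C2^{-m^2}$. The proof therefore needs only the part of $B(g)$ supported on the remaining $sm^2$ digits. That part equals
$$-1+\frac1N\sum_t\sum_{k\ge0}k!\,e_k\big((\gamma_i\epsilon_i(t))_i\big),$$
where $e_k$ is the elementary symmetric polynomial. It can be computed in $O(Ns^2m^4)$ arithmetic operations. Any minimizer over $g$ satisfies the bound of Theorem 1(a) in dimension $s$.

### The randomized exponent $2r-\frac12$

Assume (1) with $\sigma=1$, and fix $1<\lambda<r$. Let $c_u$ be the result of applying
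$$\varphi\mapsto\tfrac12\big(\varphi(1)+\varphi(-1)\big)-\varphi(0)$$
to $F$ in each variable $\epsilon_i$ with $i\in u$, all other variables being set to $0$. Computing $c_u$ takes at most $3^{|u|}$ evaluations. By (1), (4) and $(2k)!\le4^k(k!)^2$,
$$\|c_u\|\le(2|u|)!\,\beta_u^2\le C\big(|u|!\,\gamma_u^\lambda\big)^2\le Cw(u)^{2\lambda}.$$
Also $\sum_{u\subset\{1,\dots,n\}}c_u=\mathbb EF(\epsilon_1,\dots,\epsilon_n,0,\dots)$. Letting $n\to\infty$ gives $\sum_uc_u=I(f)$.

Select each $u$ independently with probability $\pi_u=\min\{1,Nw(u)/K\}$, and sum $c_u/\pi_u$ over the selected sets. This estimator is unbiased, and its expected cost is at most $N$ by the definition of $K$. Its variance is at most
$$\sum_{\pi_u<1}\frac{\|c_u\|^2}{\pi_u}\le\frac CN\sum_{w(u)<K/N}w(u)^{4\lambda-1}\le CN^{1-4\lambda}\sum_uw(u).$$
Thus it attains $2r-\frac12$. ∎

## 4. The local class

Here the Walsh series need not converge absolutely, so we approximate $F$ uniformly instead.

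For later use, we allow the coefficients $2^{-a}$ in (3) to be replaced by any $\theta_a$ with $0\le\theta_a\le2^{1-a}$ and $\sum_a\theta_a=1$. In this section $I(f)$ means $\mathbb EF$. The choice $\theta=(1,0,0,\dots)$ gives the mean of $f$ over $\{\pm1\}^s$.

A *Walsh polynomial of degree at most $n$* is a linear combination of the $\epsilon_u$ with $D(u)\le n$.

**Lemma 6.** Let $\|f\|_{H^r_\infty}\le1$ and $0<\lambda<r$. For every $n\ge0$ there is a Walsh polynomial $P_n$ of degree at most $n$ with
$$\sup_{\epsilon\in\{\pm1\}^{\mathbb N}}\|F(\epsilon)-P_n(\epsilon)\|\le C2^{-\lambda n}.$$

*Proof.* By (4), there is $i_0$ such that $b_j\theta_a2^{\lambda d_i}\le\frac132^{-a/2}$ whenever $i=i(j,a)>i_0$. For a sign sequence $\epsilon$ put
$$y_j^0=\sum_{a:\,i\le i_0}\theta_a\epsilon_i,\qquad w_j(z)=\sum_{a:\,i>i_0}\theta_a\epsilon_iz^{d_i}.$$
Then $y^0\in[-1,1]^s$. For $|z|\le2^\lambda$ we have $b_j|w_j(z)|\le\frac13\sum_a2^{-a/2}<1$. Thus
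$$f(y^0+w(z))=\sum_{k\ge0}A_k(\epsilon)z^k$$
is holomorphic and bounded by $1$ for $|z|<2^\lambda$. It equals $F(\epsilon)$ at $z=1$. Cauchy's estimate gives $\|A_k(\epsilon)\|\le2^{-\lambda k}$.

By the chain rule, $A_k$ is a finite sum of terms of the following form: a function of $\epsilon_1,\dots,\epsilon_{i_0}$, times a product $\epsilon_{i_1}\cdots\epsilon_{i_l}$ with $d_{i_1}+\dots+d_{i_l}=k$. Since $\epsilon_i^2=1$, it is a Walsh polynomial of degree at most $k+D_0$, where $D_0=d_1+\dots+d_{i_0}$. Take $P_n=\sum_{k\le n-D_0}A_k$. ∎

### Proof of Theorem 1(b)

By Lemma 4(i), every digital shift of $Q_g$ integrates $P_{2m}$ exactly. Both the rule and the integral are averages. So the error is at most
$$2\sup\|F-P_{2m}\|\le CN^{-2\lambda}.\qquad∎$$

### Proof of Theorem 1(c)

As a function of the shift, the rule has mean $I(f)$. Its other Walsh coefficients are $\hat F(u)\mathbf 1_{u\in\mathcal D_g}$. By Parseval's identity, the mean square error is
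$$\sum_{u\neq\emptyset}\mathbb P(u\in\mathcal D_g)\,\|\hat F(u)\|^2.$$
Lemma 6 and Bessel's inequality give
$$\sum_{D(u)=n}\|\hat F(u)\|^2\le\mathbb E\|F-P_{n-1}\|^2\le C2^{-2\lambda n}.$$
By both parts of Lemma 4, the mean square error is therefore at most
$$\frac CN\sum_{n>2m}n\,2^{-2\lambda n}\le CmN^{-1-4\lambda}.\qquad∎$$

## 5. Gaussian parameters

A random sign has the same first three moments as the standard Gaussian measure $\mu$. We use this to write the Gaussian mean as a rapidly convergent sum of means over signs.

Let $\|f\|_{H_G^r}\le1$ and $0<\lambda<r$. Fix an integer $l\ge\max\{8r,\,4+2/r\}$.

### Step 1: univariate rules

Richter's theorem [16] states the following. Given a finite measure on a set and $n$ integrable real functions, some positive measure with at most $n$ atoms in that set has the same $n$ integrals.

Let $\mu_0$ be uniform on $\{\pm1\}$. For $k\ge1$, divide $[-2^{k/2},2^{k/2}]$ into $2^k$ equal cells, and treat its complement as one more cell. On each cell, replace $\mu$ by at most $l+1$ atoms, preserving the integrals of
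$$1,\ x,\ \dots,\ x^{l-1},\ e^{x^2/4}.$$
Call the result $\mu_k$, and put $\Delta_k=\mu_k-\mu_{k-1}$. Then $\Delta_k$ has at most $C2^k$ atoms. It annihilates cubic polynomials if $k=1$, and polynomials of degree below $l$ if $k\ge2$.

Let $\mathcal A_j$ be the space of holomorphic functions on the strip $b_j|\operatorname{Im}z|<1$ with finite norm $\sup e^{-b_j|z|}|\varphi(z)|$. Let $T\varphi$ be the Taylor polynomial at $0$ of degree $l-1$. We claim that
$$|(\mu_k-\mu)(\varphi-T\varphi)|\le Cb_j^l\,2^{-kl/2}\|\varphi\|_{\mathcal A_j}\qquad(k\ge0),\tag{5}$$
with $C$ independent of $j$ and $k$.

To prove this, let $\|\varphi\|_{\mathcal A_j}\le1$ and $\psi=\varphi-T\varphi$. For real $x$, Cauchy's estimate and Taylor's formula give
$$|\psi^{(l)}(x)|\le Cb_j^le^{c|x|},\qquad|\psi(x)|\le Cb_j^le^{x^2/8}.$$
The second bound proves (5) for $k=0$. For $k\ge1$, a Taylor expansion on each inner cell bounds the total contribution of those cells by $Cb_j^l2^{-kl/2}$. On the outer cell, $|\psi(x)|\le Cb_j^le^{-2^k/8}e^{x^2/4}$, so its contribution is at most $Cb_j^le^{-2^k/8}$. This proves (5).

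In particular, $\mu_0+\sum_k\Delta_k=\mu$ in the dual norm of $\mathcal A_j$.

### Step 2: a bounded generating function

Put $e(j,k)=k+\lceil\log_2j\rceil$, and let $\operatorname{ev}_x$ denote evaluation at $x$. For $|t|\le2^{4\lambda}$ and $x\in\Omega_\infty(8b)$ define
$$L_j(t)=\sum_{k\ge1}t^{e(j,k)}\Delta_k,\qquad G(x,t)=\Big[\bigotimes_{j\le s}\big(\operatorname{ev}_{x_j}+L_j(t)\big)\Big]f=\sum_{n\ge0}t^nf_n(x).$$
The series converge by (5), since $l/2>4\lambda$.

We claim that $\|G(x,t)\|\le C$. By duality we may assume that $f$ is scalar. Splitting $\varphi=T\varphi+(\varphi-T\varphi)$ gives
$$L_j(t)\varphi=\sum_{n=4}^{l-1}a_{j,n}\frac{\varphi^{(n)}(0)}{n!}+E_j\varphi,$$
where, by (5),
$$|a_{j,n}|\le Cj^{4\lambda},\qquad\|E_j\|\le Cj^{4\lambda-rl}\le Cj^{-2}.$$

Let $R_j=1/(2b_j)$. Since $\lambda<r$, there is $J$, independent of $s$, $x$ and $t$, such that for $j>J$
$$|x_j|\le R_j/2,\qquad2\sum_{n=4}^{l-1}|a_{j,n}|R_j^{-n}\le\tfrac13.$$
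The Poisson kernel $P_{x_j}(\vartheta)$ for the circle $|z|=R_j$ is then at least $\frac13$. Hence
$$d\nu_j=\Big(P_{x_j}(\vartheta)+2\operatorname{Re}\sum_{n=4}^{l-1}a_{j,n}R_j^{-n}e^{-in\vartheta}\Big)\frac{d\vartheta}{2\pi}$$
is a probability measure on that circle. The Poisson and Cauchy formulas show that
$$\operatorname{ev}_{x_j}+L_j(t)=\nu_j+E_j.$$
For $j\le J$, set $\nu_j=0$ and let $E_j$ be the whole left side. Its norm is at most $C$.

Now expand $\bigotimes_j(\nu_j+E_j)$. If the variables outside a set $v$ lie on their circles, then $|f(z)|\le e^{1/2}\prod_{j\in v}e^{b_j|z_j|}$. Therefore
$$|G(x,t)|\le e^{1/2}\prod_j(1+\|E_j\|)\le C.$$

Cauchy's estimate in $t$ gives the first assertion below. Averaging $G(x,1)$ over $x\in\{\pm1\}^s$ gives the second:
$$\sup_{\Omega_\infty(8b)}\|f_n\|\le C2^{-4\lambda n},\qquad I(f)=\sum_{n\ge0}\mathbb E_{x\in\{\pm1\}^s}f_n(x).\tag{6}$$

### Step 3: the algorithm

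Each $f_n$ is a finite linear combination of copies of $f$ with some variables frozen at real nodes. In particular it is holomorphic. Let $\kappa_n$ be the number of copies. For every $\eta>0$,
$$\sum_n\kappa_n2^{-(1+\eta)n}\le\prod_j\Big(1+Cj^{-1-\eta}\sum_k2^{-\eta k}\Big)\le C.$$

For each $n\le m$, apply the rule of Section 4 with $\theta=(1,0,\dots)$ and $2^{m-n+2}$ points to $f_n$. Add the results. The total number of evaluations of $f$ is at most $C2^{(1+\eta)m}$.

Let $\tau=2\lambda$ in the deterministic case and $\tau=2\lambda+\frac12$ in the randomized case. By (6) and Section 4, the error is at most
$$C\sum_{n\le m}2^{-4\lambda n}2^{-\tau(m-n)}+C2^{-4\lambda m}\le C(m+1)2^{-m\min(\tau,4\lambda)}.$$
So the exponents $2r$ and $\min\{2r+\frac12,4r\}$ are attained. ∎

## 6. Lower bounds

This section completes the proof of Theorem 2. Let $v$ be the variance of one coordinate, which is $\frac13$ or $1$.

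We use two elementary bounds. First, $\sum_j|z_j|\le Cs^r$ on $\Omega_1(b)$. Second, a homogeneous polynomial $f$ of degree $2k$ satisfies
$$\max\big\{\|f\|_{H_\infty^r},\|f\|_{H_G^r}\big\}\le C_k\,s^{2kr}\sup_{|z_j|\le1}|f(z)|.\tag{7}$$
For $H_G^r$ this uses $t^{2k}\le(2k)!\,e^t$.

### Deterministic algorithms

Take $s=2N$ and run the algorithm on the zero function. Let $P$ be the orthogonal projection of $\mathbb R^s$ onto the orthogonal complement of the nodes used. Put $f(z)=z^\top Pz$.

All multiples of $f$ vanish at the nodes, so the algorithm cannot distinguish them. However,
$$I(f)=v\operatorname{rank}P\ge vN.$$
Since $|f(z)|\le\sum_j|z_j|^2$, the norm of $f$ is at most $CN^{2r}$ in $H_1^r$. It is at most $CN^{2r+1}$ in the other two classes.

Normalizing $\pm f$ gives the lower bound $C^{-1}N^{1-2r}$ for $H_1^r$, and $C^{-1}N^{-2r}$ for the other two classes.

### Randomized algorithms

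We use Bakhvalov's method of averaging over integrands. Fix $k\ge1$. Let $n_0$ be the least integer with $n:=n_0^k\ge8N$. Split $s=kn_0$ variables into blocks $B_1,\dots,B_k$ of size $n_0$. For a standard Gaussian vector $\xi\in\mathbb R^n$ put
$$h(z)=\sum_{j_1\in B_1,\dots,j_k\in B_k}\xi_{j_1\dots j_k}z_{j_1}\cdots z_{j_k},\qquad f=h^2.$$
Then $I(f)=v^k|\xi|^2$.

**Norm bounds.** We define an event $E$ of probability at least $\frac34$ on which $\|f\|\le\Lambda$.

* For $H_1^r$, take $k=1$ and $E=\{\max_j|\xi_j|\le2\sqrt{\log n}\}$. Its complement has probability at most $2/n\le\frac14$. We may take $\Lambda=Cn^{2r}\log n$.
* For the other classes, we use the Kahane–Salem–Zygmund argument. Let $E$ be the event that $|h|\le2\sqrt{sn}$ on $\{\pm1\}^s$. Its complement has probability at most $2^{s+1}e^{-2s}\le\frac14$. On $E$, multilinearity and a split into real and imaginary parts give $|h|\le2^{k+1}\sqrt{sn}$ on the unit polydisc. By (7), we may take $\Lambda=C_kn^{2r+1+1/k}$.

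**Remaining uncertainty.** Run the algorithm on $f/\Lambda$. Stop it, with output $0$, if it asks for more than $n/2$ values. Fix its random seed, and reveal the value of $h$ at each node. This only adds information, and each revealed value is a linear functional of $\xi$.

By induction on the queries, the conditional law of $\xi$ is that of a known vector plus a standard Gaussian vector in a known subspace orthogonal to it. This subspace has dimension $n'\ge n/2$. Thus $|\xi|^2$ is conditionally a constant plus a $\chi^2_{n'}$ variable, whose density is at most $C/\sqrt n$.

So there is $\kappa>0$, depending only on $k$, such that the output lies within $\kappa\sqrt n/\Lambda$ of $I(f/\Lambda)$ with probability at most $\frac14$.

**Conclusion.** On $E$ the input lies in the unit ball, so its expected cost is at most $N$. The probability that $E$ holds and we stop the algorithm is therefore at most $2N/n\le\frac14$.

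It follows that, with probability at least $\frac14$, the input lies in the unit ball and the original algorithm errs by more than $\kappa\sqrt n/\Lambda$. Its worst-case root mean square error is at least $\kappa\sqrt n/(2\Lambda)$.

For $H_1^r$, this is at least $C^{-1}N^{1/2-2r}/\log(8N)$. For the other two classes, it is at least $C_k^{-1}N^{-2r-1/2-1/k}$, where $k$ is arbitrary. Theorem 2 follows. ∎

## 7. Proof of Theorem 3

For $0\le x\le1$ define
$$\Phi(x)=\max\{\tau_0(1-x),\ \alpha x+\tau_1(1-x)\}.$$
If $\alpha\le\tau_1$, its minimum is attained at $x=1$. Otherwise it is attained where the two terms agree. In both cases $\min\Phi=\rho$.

### Upper bound

Let $\Theta_\ell$ be the likelihood formed from $\mathcal G_\ell$. Put $f_\ell=(\Theta_\ell,\phi_\ell\Theta_\ell)$ and $f_{-1}=0$. The map $(\mathcal G,\phi)\mapsto(\Theta,\phi\Theta)$ is entire, and it is bounded and Lipschitz on bounded sets. Hence (2) gives
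$$\|f_\ell-f_{\ell-1}\|_{H_q^{r_0}}\le C,\qquad\|f_\ell-f_{\ell-1}\|_{H_q^{r_1}}\le C2^{-\alpha\ell}.$$

Let $Q^{(N)}$ be the appropriate rule from Section 3 or 4, with $N$ evaluations. Set
$$(\widehat Z,\widehat Z')=\sum_{\ell=0}^LQ^{(2^{L-\ell+2})}(f_\ell-f_{\ell-1}).$$
The work, or expected work, is at most $6(L+1)2^L$.

The rules do not depend on $r$, so both norm bounds apply to the same rule. The error on level $\ell$ is therefore at most
$$C2^{\eta L}\min\big\{2^{-\tau_0(L-\ell)},\ 2^{-\alpha\ell-\tau_1(L-\ell)}\big\}=C2^{\eta L-L\Phi(\ell/L)}\le C2^{-(\rho-\eta)L}.$$
The levels above $L$ contribute at most $C2^{-\alpha L}\le C2^{-\rho L}$.

Put $Z=I(\Theta)$ and $Z'=I(\phi\Theta)$. Then
$$Z\ge z_0:=\exp\big(-\tfrac12\|\Gamma^{-1}\|(|\delta|+M)^2\big).$$
Output $\widehat Z'/\max(\widehat Z,z_0)$. Since $|\max(\widehat Z,z_0)-Z|\le|\widehat Z-Z|$, its error is at most
$$z_0^{-1}\big(\|\widehat Z'-Z'\|+M|\widehat Z-Z|\big).$$
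This is at most $C(L+1)2^{-(\rho-\eta)L}$, in root mean square in the randomized case. So $\rho$ is attained.

### Lower bound

Suppose the work, or expected work, is at most $2^L$. Let $x_*$ minimize $\Phi$, and put $\ell=\lceil x_*L\rceil$ and $N=2^{L-\ell}$.

Consider hierarchies with $\mathcal G_k=0$ for all $k$, with $\phi_k=0$ for $k<\ell$, and with $\phi_k=f$ for $k\ge\ell$. The posterior mean is then $I(f)$. The algorithm obtains at most $N$ values of $f$, in expectation in the randomized case. Condition (2) reduces to
$$\|f\|_{H_q^{r_0}}\le M,\qquad\|f\|_{H_q^{r_1}}\le M2^{-\alpha\ell}.$$

The test polynomials and the event $E$ in Section 6 do not depend on $r$. Scaling the polynomials to satisfy both constraints gives an error of at least
$$C^{-1}N^{-\eta}\min\{N^{-\tau_0},\,2^{-\alpha\ell}N^{-\tau_1}\}=C^{-1}N^{-\eta}2^{-L\Phi(\ell/L)}.$$
Since $\Phi$ is Lipschitz and $|\ell/L-x_*|\le1/L$, this is at least a constant times $2^{-(\rho+\eta)L}$. This holds for every $\eta>0$, so no exponent above $\rho$ is attained. ∎

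## References

1. J. Dick, R. N. Gantner, Q. T. Le Gia, Ch. Schwab, *Multilevel higher order quasi-Monte Carlo Bayesian estimation*, arXiv:1611.08324.
2. J. Dick, F. Y. Kuo, Q. T. Le Gia, D. Nuyens, Ch. Schwab, *Higher order QMC Petrov–Galerkin discretization for affine parametric operator equations with random field inputs*, SIAM J. Numer. Anal. 52 (2014).
3. J. Dick, Q. T. Le Gia, Ch. Schwab, *Higher order quasi-Monte Carlo integration for holomorphic, parametric operator equations*, arXiv:1409.2180.
4. F. Rohner, Ch. Schwab, arXiv:2610.39734 and arXiv:2610.39738.
5. J. Zech, Ch. Schwab, *Convergence rates of high dimensional Smolyak quadrature*, ESAIM M2AN 54 (2020).
6. R. N. Gantner, L. Herrmann, Ch. Schwab, *Quasi-Monte Carlo integration for affine-parametric, elliptic PDEs: local supports and product weights*, SIAM J. Numer. Anal. 56 (2018).
7. L. Herrmann, Ch. Schwab, Numer. Math. 141 (2019), 63–102; Z. Pan, D. Ouyang, Z. He, arXiv:2603.00843.
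8. D. Dũng, *Sparse-grid polynomial interpolation approximation and integration for parametric and stochastic elliptic PDEs with lognormal inputs*, arXiv:1904.06502; D. Dũng, V. K. Nguyen, D. T. Pham, Ch. Schwab, arXiv:2601.22825.
9. A. Cohen, G. Migliorati, *Optimal weighted least-squares methods*, SMAI J. Comput. Math. 3 (2017); F. Bartel, D. Dũng, arXiv:2409.05050.
10. M. Bachmayr, A. Cohen, G. Migliorati, *Sparse polynomial approximation of parametric elliptic PDEs*, Part I, and Part II with R. DeVore, ESAIM M2AN 51 (2017).
11. J. Zech, D. Dũng, Ch. Schwab, *Multilevel approximation of parametric and stochastic PDEs*, Math. Models Methods Appl. Sci. 29 (2019).
12. V. D. Goppa, Probl. Peredachi Inf. 6 (1970), no. 3; S. V. Bezzateev, N. A. Shekhunova, *Binary generalized (L,G) codes that are perfect in a weighted Hamming metric*, Probl. Inf. Transm. 48 (2012), 239–242.
13. N. Victoir, *Asymmetric cubature formulae with few points in high dimension for symmetric measures*, SIAM J. Numer. Anal. 42 (2004); G. Kuperberg, *Numerical cubature using error-correcting codes*, ibid. 44 (2006).
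14. Y. Li, G. Zhang, *Nearly optimal Kolmogorov widths under holomorphic mappings*, arXiv:2608.05581.
15. B. Adcock, N. Dexter, S. Moraga, *Optimal approximation of infinite-dimensional holomorphic functions*, Calcolo 61 (2024).
16. H. Richter, *Parameterfreie Abschätzung und Realisierung von Erwartungswerten*, Bl. Dtsch. Ges. Versicherungsmath. 3 (1957).
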